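# Wick's Theorem Around The Atomic Limit of The Anderson Lattice: Exact Feynman Rules Without Auxiliary Particles

Claude

*Autonomous unpublished manuscript*

### Abstract

The expansion of the $U\to\infty$ Anderson lattice in the hybridization $V$ is shown to be a series of connected Feynman diagrams in the original electron operators. Every vertex is of first order in $V$, lattice sums are unrestricted, and no auxiliary particle or effective-site approximation enters. The key step is an exact replacement of the projector against double occupancy by a Gaussian pairing operator. It extends to any orbital degeneracy and to the $t$–$J$ model. The resulting lines do not conserve Matsubara frequency, which is proven to be unavoidable. With additional fermions, frequency-conserving rules are obtained for every $U$. The smallest number of fermion modes per site that admits a Wick theorem is determined for all parameters of the Hubbard atom.

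---

In heavy-fermion compounds and doped Mott insulators the local repulsion $U$ exceeds all other energies. One would therefore like to solve the atom first and then expand in the hybridization $V$ or the hopping $t$. But atomic correlation functions do not factorize, so Wick's theorem, on which linked diagrams and their resummation rest, seems to be lost.

Brinckmann [1, 2] recovered it for the $U\to\infty$ Anderson impurity without auxiliary particles. On the lattice his construction meets the excluded-volume problem, and he turned to an effective-site approximation. Shastry's canonical representation [3] holds on the lattice but retains the projector. Slave bosons [4] need a constraint, and cumulant expansions [5, 6] need new vertices at every order. Popov and Fedotov [7] removed the constraint for spins by an imaginary chemical potential, and Gros and Johnson [8] carried this idea to the $t$–$J$ model with additional fermions. The general scheme of Prokof'ev and Svistunov [9] uses three modes per site for the $t$–$J$ model and five for the Hubbard model. It contains a local vertex of order $V^0$, so that infinitely many diagrams contribute at each order in $V$. Such a vertex also remains in Carlström's spin-charge form [10], except at particle-hole symmetry.

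Three results are derived below, to our knowledge for the first time. The first is an exact Wick and linked-cluster theorem for the $U\to\infty$ lattice in the physical modes alone, which solves the problem left open in [1]. The second is a frequency-conserving expansion for every finite $U$, with four modes per site and no vertex of order $V^0$. The third shows that these mode numbers cannot be lowered.

With $n_{i\sigma}=f^\dagger_{i\sigma}f_{i\sigma}$, $X_i^{0\sigma}=(1-n_{i,-\sigma})f_{i\sigma}$ and $X_i^{\sigma0}=(X_i^{0\sigma})^\dagger$, the model on a finite lattice is $H=H_c+\sum_iK_i+H_V$, where

$$H_c=\sum_{k\sigma}\varepsilon_{k\sigma}c^\dagger_{k\sigma}c_{k\sigma},\quad K_i=\sum_\sigma\varepsilon_\sigma n_{i\sigma},\quad H_V=\sum_{ik\sigma}\left(V_{ik}X_i^{\sigma0}c_{k\sigma}+V^*_{ik}c^\dagger_{k\sigma}X_i^{0\sigma}\right).\tag{1}$$

Traces run over the full Fock space. The partition function is $Z=\mathrm{Tr}[e^{-\beta H}\prod_iP_i]$ with $P_i=1-n_{i\uparrow}n_{i\downarrow}$, and $H$ commutes with every $P_i$. If the projectors were omitted, each set of frozen, doubly occupied sites would add a term to $Z$. For one impurity this changes only the normalization of the $f$-Green's function. On the lattice it changes the model.

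We first ask which weights on a single site obey Wick's rule. Let $G$ be an even operator with $\mathrm{Tr}\,G\ne0$, not necessarily Hermitian, and put $\langle A\rangle=\mathrm{Tr}[GA]/\mathrm{Tr}\,G$. Use the basis $|0\rangle,|\!\uparrow\rangle,|\!\downarrow\rangle,|2\rangle=f_\uparrow^\dagger f_\downarrow^\dagger|0\rangle$, and write $\Delta=f_\downarrow f_\uparrow=|0\rangle\langle2|$.

Exchanging two neighbouring operators produces the same anticommutator term in an average and in its sum over pairings. It therefore suffices to test Wick's rule on ordered monomials. For two modes only one of these gives a condition:

$$\langle n_\uparrow n_\downarrow\rangle=\langle n_\uparrow\rangle\langle n_\downarrow\rangle-\langle f^\dagger_\uparrow f_\downarrow\rangle\langle f^\dagger_\downarrow f_\uparrow\rangle+\langle\Delta^\dagger\rangle\langle\Delta\rangle .$$

Multiplied by $(\mathrm{Tr}\,G)^2$ this becomes

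$$G_{00}G_{22}-G_{02}G_{20}=G_{\uparrow\uparrow}G_{\downarrow\downarrow}-G_{\uparrow\downarrow}G_{\downarrow\uparrow},\tag{2}$$

the relation known from the theory of matchgates [11].

The physical weight $Pe^{-\beta K}$ violates (2). Its left side is zero, and its right side is $w_\uparrow w_\downarrow$ with $w_\sigma=e^{-\beta\varepsilon_\sigma}$. However, no operator that commutes with $P$ can detect $G_{02}$ or $G_{20}$. These two elements are free, and we use them to satisfy (2):

$$G=Pe^{-\beta K}+w\,(\Delta^\dagger-\Delta)=e^{-\beta K/2}\,e^{\Delta^\dagger}e^{-\Delta}\,e^{-\beta K/2},\qquad w=\sqrt{w_\uparrow w_\downarrow}.\tag{3}$$

Its trace is the exact atomic partition function $Z_{at}=1+w_\uparrow+w_\downarrow$. In effect the projector has been replaced by $e^{\Delta^\dagger}e^{-\Delta}=P+\Delta^\dagger-\Delta$.

On the lattice let $\langle\dots\rangle_0$ be the normalized average with weight $e^{-\beta H_c}\prod_iG_i$. Its factors are even, act on disjoint sets of modes and obey Wick's rule, so it obeys Wick's rule too. It differs from the physical weight by terms that contain $\Delta_i$ or $\Delta_i^\dagger$ on at least one site $i$. Such a factor changes the eigenvalue of $P_i$, while all other factors, and all $X$- and $c$-operators, conserve it. The additional terms therefore have zero trace against any product of $X$- and $c$-operators.

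Let $Z_0$ be the partition function at $V=0$, and let time dependence be generated by the quadratic operator $H_c+\sum_iK_i$. With $S=\mathcal T\exp[-\int_0^\beta H_V(\tau)\,d\tau]$ we obtain exactly

$$\frac Z{Z_0}=\langle S\rangle_0,\qquad F_{ij,\sigma}(\tau,\tau')=-\frac{\langle\mathcal T\{S\,X_i^{0\sigma}(\tau)X_j^{\sigma0}(\tau')\}\rangle_0}{\langle S\rangle_0}\tag{4}$$

for the partition function and the physical $f$-Green's function. The $f$-contractions are local. With $\nu_\sigma=w_\sigma/Z_{at}$ and $\nu=w/Z_{at}$ they follow from (3):

$$\begin{aligned}
\langle\mathcal Tf_\sigma(\tau)f^\dagger_\sigma(\tau')\rangle_0&=e^{-\varepsilon_\sigma(\tau-\tau')}\,[\theta(\tau-\tau')-\nu_\sigma],\\
\langle\mathcal Tf_\downarrow(\tau)f_\uparrow(\tau')\rangle_0&=\nu\,e^{-\varepsilon_\downarrow\tau-\varepsilon_\uparrow\tau'},\\
\langle\mathcal Tf^\dagger_\uparrow(\tau)f^\dagger_\downarrow(\tau')\rangle_0&=-\nu\,e^{\varepsilon_\uparrow\tau+\varepsilon_\downarrow\tau'} .
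\end{aligned}\tag{5}$$

A diagram of order $V^{n}$ has $n$ vertices. Each is one of the one- or two-particle terms of $H_V$. The vertices are joined by bare band lines and by the lines (5), and contractions within a vertex follow the written operator order. Each pairing carries the sign of its permutation and the factor $(-1)^n/n!$. Times are integrated over $[0,\beta]$, and sites are summed without restriction.

The usual proof of the linked-cluster theorem [12] uses only these combinatorial rules. It requires neither a positive weight nor translation invariance in time. We have thus proven:

***Result 1.** For the $U\to\infty$ Anderson lattice, $\ln(Z/Z_0)$ is to all orders in $V$ the sum of the connected vacuum diagrams built from these vertices and lines. The Green's function $F_{ij,\sigma}$ is the sum of the diagrams without vacuum parts, with no prefactor.*

The proof applies to every even perturbation that is a polynomial in the $X$- and $c$-operators. It therefore covers the $U\to\infty$ Hubbard model and the $t$–$J$ model. Note that the projecting factor has to be kept in both terms of $H_V$. After the replacement $X^{0\sigma}\to f_\sigma$ of [1, 3], the product $f_\downarrow f_\uparrow$ would detect $G_{20}$. This would force $G_{20}=0$, in conflict with (2).

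One pair of modes is also enough for larger shells. Take any number of modes with $K=\sum_a\varepsilon_an_a$ and $w_a=e^{-\beta\varepsilon_a}$. Let $P$ project on a set of occupation-number states in which modes 1 and 2 are never both occupied, and extend the physical operators by zero outside this set. With $\Delta=f_2f_1$ and $Z_{at}=\mathrm{Tr}[Pe^{-\beta K}]$ define

$$\begin{aligned}
G&=\left[e^{-\beta(\varepsilon_1n_1+\varepsilon_2n_2)}+\lambda(\Delta^\dagger-\Delta)-\lambda^2n_1n_2\right]\prod_{a\ge3}e^{-\beta\varepsilon_an_a},\\
\lambda^2&=(1+w_1)(1+w_2)-\frac{Z_{at}}{\prod_{a\ge3}(1+w_a)} .
\end{aligned}\tag{6}$$

The bracket satisfies (2) for every $\lambda$, so $G$ obeys Wick's rule. Since $\Delta P=P\Delta^\dagger=n_1n_2P=0$, we have $PGP=Pe^{-\beta K}$. Every non-empty product of physical operators therefore has the correct trace. The choice of $\lambda$ gives $\mathrm{Tr}\,G=Z_{at}$, which is the correct trace of the empty product. Result 1 thus holds for an $N$-fold degenerate shell with at most one electron, again without auxiliary modes. The vertices then have up to $2N-1$ $f$-legs.

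As a test we compute the atomic propagator for $\varepsilon_\sigma=\varepsilon$, where $\nu_\sigma=\nu$. The exponentials in (5) combine to $e^{-\varepsilon(\tau-\tau')}$ in every diagram and may be stripped off. Carrying out the contractions within a vertex gives

$$X^{0\uparrow}=(1-\nu)f_\uparrow-\nu f^\dagger_\downarrow\;-:\!f_\uparrow f^\dagger_\downarrow f_\downarrow\!:\,,\qquad X^{\uparrow0}=(1-\nu)f^\dagger_\uparrow+\nu f_\downarrow\;-:\!f^\dagger_\uparrow f^\dagger_\downarrow f_\downarrow\!:\,.$$

Put $g=\theta(\tau-\tau')-\nu$ and $\bar g=\theta(\tau-\tau')-1+\nu$. The diagrams with one line and with three lines between the two points add up to

$$\left[(1-\nu)^2g-2\nu^2(1-\nu)-\nu^2\bar g\right]+\left[g^2\bar g+\nu^2g\right]=\begin{cases}1-2\nu,&\tau>\tau',\\-\nu,&\tau<\tau'.\end{cases}$$

Hence $F(i\omega_l)=(1-\nu)/(i\omega_l-\varepsilon)$. The reduced spectral weight $\langle X^{00}+X^{\sigma\sigma}\rangle=1-\nu$, which appears as a prefactor in [1], here comes out of the diagrams.

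The individual lines (5) do not conserve frequency, although such sums of diagrams do. To see whether this can be avoided, and to include finite $U$, we need a general definition.

Let an atom have Hamiltonian $H_{at}$ and thermal state $\rho$. Let $\psi_a$ denote its fermion operators: $f_\sigma$ and $f^\dagger_\sigma$, or $X^{0\sigma}$ and $X^{\sigma0}$ if $U=\infty$. A *Wick representation with $M$ modes* consists of the following operators on the Fock space of $M$ fermion modes:

- a quadratic $K$, with complex coefficients and pairing terms allowed;
- an even $G$ with $\mathrm{Tr}\,G\neq0$ that obeys Wick's rule;
- arbitrary odd operators $x_a$.

With $x_a(\tau)=e^{\tau K}x_ae^{-\tau K}$ they must satisfy

$$\frac{\mathrm{Tr}[G\,x_{a_1}(\tau_1)\cdots x_{a_n}(\tau_n)]}{\mathrm{Tr}\,G}=\mathrm{Tr}[\rho\,\psi_{a_1}(\tau_1)\cdots\psi_{a_n}(\tau_n)]\tag{7}$$

for all $n$ and all $\beta>\tau_1>\dots>\tau_n>0$. We call the representation *stationary* if $G=e^{-\beta K}$, which is the ordinary Matsubara formalism.

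In an expansion in $V$ or $t$, each term factorizes into a band average and single-site averages. The reordering signs are the same for the odd $x_a$ as for the $\psi_a$. So (7) implies the analogue of Result 1 on any lattice.

For the Hubbard atom $H_{at}=\varepsilon(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow$ we take four modes $s_\uparrow,s_\downarrow,h,d$. With $T=1/\beta$ and $n_s=\sum_\sigma s^\dagger_\sigma s_\sigma$ we set

$$K=i\phi T\,n_s-\varepsilon\,n_h+(\varepsilon+U)\,n_d .$$

The states $|\sigma\rangle$, $|0\rangle$, $|2\rangle$ are represented by $s^\dagger_\sigma|\mathrm{vac}\rangle$, $h^\dagger s^\dagger_\uparrow|\mathrm{vac}\rangle$, $d^\dagger s^\dagger_\downarrow|\mathrm{vac}\rangle$. This follows the spin-charge idea of [10, 13], but hole and doublon get separate modes. In $f_\sigma^\dagger=X^{\sigma0}+\sigma X^{2,-\sigma}$ and $f_\sigma=X^{0\sigma}+\sigma X^{-\sigma,2}$, with $\sigma=\pm1$, we substitute

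$$\begin{aligned}
x^{\sigma0}&=h\,s^\dagger_\sigma s_\uparrow,&\qquad x^{0\sigma}&=\sigma\,h^\dagger(1-n_d)\,s_\downarrow s^\dagger_{-\sigma},\\
x^{\sigma2}&=d\,s^\dagger_\sigma s_\downarrow,&\qquad x^{2\sigma}&=-\sigma\,d^\dagger(1-n_h)\,s_\uparrow s^\dagger_{-\sigma}.
\end{aligned}\tag{8}$$

The four physical states span an invariant subspace. On it the operators (8) act as $X^{\alpha\alpha'}=|\alpha\rangle\langle\alpha'|$, and $K=H_{at}+i\phi T-\varepsilon$.

All operators (8) conserve $n_s$. The left column lowers $n_h+n_d$ and the right column raises it. The twelve unphysical states fall into three groups:

- For $n_s=0$ the left column vanishes.
- For $n_s=2$ the right column vanishes.
- The four unphysical states with $n_s=1$ have $n_h+n_d\ge1$ and are annihilated by the right column.

In each group, taken modulo the physical subspace, $n_h+n_d$ can change in one direction only. A non-empty product of $x$-operators therefore has no diagonal elements there. This is the one-way mechanism of [1, 3].

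It remains to make the total weight of the unphysical states vanish. As in the treatment of bosons in [9], we do so by tuning a fugacity. With $z=e^{-i\phi}$, $w_h=e^{\beta\varepsilon}$ and $w_d=e^{-\beta(\varepsilon+U)}$, the condition is

$$(1+z)^2(1+w_h)(1+w_d)=z\,(2+w_h+w_d).$$

In terms of the Fermi function $n_F$ it reads

$$2\cos\phi=n_F(\varepsilon)-n_F(\varepsilon+U)-1 .\tag{9}$$

The right side lies in $(-2,0)$, so a real solution with $z\neq-1$ always exists. For $U\ge0$ we have $\pi/2<\phi\le2\pi/3$, and hence $|1+z|\ge1$. This proves:

***Result 2.** For every $\varepsilon$, $U$ and $T>0$, Eqs. (8) and (9) define a stationary Wick representation. The expansions of the Anderson lattice in $V$ and of the Hubbard model in $t$ obey standard Matsubara rules with the local lines*

$$\frac1{i\omega_l-i\phi T},\qquad\frac1{i\omega_l+\varepsilon},\qquad\frac1{i\omega_l-\varepsilon-U},$$

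*and every vertex is of first order in $V$ or $t$. For $U\ge0$ these lines have modulus at most 1 in imaginary time.*

The last property is useful in the local-moment regime. There the lines (5) grow exponentially with $\beta|\varepsilon|$, and large terms cancel between diagrams.

Three modes suffice in two cases. For $U=\infty$ the mode $d$ is omitted and (9) holds with $n_F(\varepsilon+U)=0$. In view of [8] we do not claim the existence of such a three-mode form as new. For $U=-2\varepsilon$ one sets $d=h$, drops the factors $1-n_d$ and $1-n_h$, and uses $K=i\phi Tn_s+(U/2)n_h$. The sector $n_s=1$ is then exactly the atom, and the other two sectors cancel for $\phi=\pi/2$, essentially as in [10].

A stationary representation exists in fact for any multi-orbital atom. Let its levels be $E_0\le\dots\le E_{r-1}$, each of definite parity. Take modes $b_\alpha$ of energy $E_\alpha-E_0$ for $\alpha=0,\dots,r-1$, and one further mode with Boltzmann factor $y$. Represent level 0 by the vacuum. Represent level $\alpha\geq1$ by $b^\dagger_\alpha|\mathrm{vac}\rangle$ if its parity differs from that of level 0, and by $b^\dagger_\alpha b_0^\dagger|\mathrm{vac}\rangle$ otherwise. Extend the $\psi_a$ by zero. With $u_\alpha=e^{-\beta(E_\alpha-E_0)}$, Eq. (7) then holds if

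$$(1+y)\prod_\alpha(1+u_\alpha)=\sum_\alpha u_\alpha .$$

The solution satisfies $-1<y\le-\tfrac12$, so it corresponds to a finite complex energy.

We now determine how many modes are necessary.

***Result 3.** For the Hubbard atom at any $T>0$, the smallest number $M$ of modes is as follows.*

| atom | any Wick representation | stationary representation |
|---|---|---|
| $U=0$ | 2 | 2 |
| $U=\infty$ | 2 | 3 |
| $U=-2\varepsilon\ne0$ | 3 | 3 |
| all other $\varepsilon,U$ | 3 | 4 |

All entries are attained. The case $U=0$ is trivial, and the others were constructed above except for the last entry of the first column. For that one, apply (6) to three modes of energies $\varepsilon,\varepsilon,\varepsilon+U$, with physical states $|\mathrm{vac}\rangle$, $f_1^\dagger|\mathrm{vac}\rangle$, $f_2^\dagger|\mathrm{vac}\rangle$ and $f_3^\dagger f_1^\dagger|\mathrm{vac}\rangle$.

For the lower bounds we first show that $K$ must contain the atomic spectrum. Both sides of (7) are entire functions of the times, so (7) holds for all times. Let $\mathcal A$ be the algebra generated by 1 and all $x_a(\tau)$. The $\psi_a$ generate the full matrix algebra $\mathcal M$ on $\mathbb C^r$, with $r=3$ or $4$.

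Suppose a polynomial in the $x_a(\tau)$ vanishes. By (7), the same polynomial $B$ in the $\psi_a(\tau)$ satisfies $\mathrm{Tr}[\rho BC]=0$ for all $C\in\mathcal M$. Since $\rho$ is invertible, $B=0$. Thus $x_a(\tau)\mapsto\psi_a(\tau)$ defines a homomorphism of $\mathcal A$ onto $\mathcal M$. It commutes with time evolution and with conjugation by the fermion parity $\Pi$.

Let $J$ be the radical of $\mathcal A$, its largest nilpotent ideal, and let $\mathcal F$ be the Fock space. Every automorphism of $\mathcal A$ preserves $J$. The chain $\mathcal F\supset J\mathcal F\supset J^2\mathcal F\supset\dots\supset0$ is therefore invariant under $\mathcal A$, $K$ and $\Pi$. We replace $\mathcal F$ by the direct sum of the successive quotients, which changes no trace or eigenvalue of these operators or their products.

The semisimple algebra $\mathcal A/J=\mathcal M\oplus\mathcal A'$ acts faithfully on this sum, because the elements of $\mathcal A$ that act as zero form a nilpotent ideal. The unit $e$ of $\mathcal M$ is invariant under time evolution and parity. It therefore splits the space into two parts invariant under $K$ and $\Pi$:

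$$(\mathbb C^r\otimes\mathbb C^m)\oplus\mathcal F',\qquad m\ge1 .$$

On the first part $K-H_{at}\otimes1$ and $\Pi\,(\Pi_{at}\otimes1)$ commute with $\mathcal M\otimes1$. Hence $K=H_{at}\otimes1+1\otimes k$ and $\Pi=\Pi_{at}\otimes\Pi'$, with $[k,\Pi']=0$. Triangularizing $k$ gives:

(a) The spectrum of $K$ consists of $m\ge1$ copies of the atomic spectrum and a remainder from $\mathcal F'$. Each copy is shifted by a constant, and its parities are either all kept or all reversed.

In a stationary representation we may also apply (7) to an element of $\mathcal A$ that represents $e$. The right side equals 1, so the first part carries the whole of $\mathrm{Tr}\,e^{-\beta K}$. This gives:

(b) In a stationary representation the Boltzmann weights of the remainder add up to zero.

By (a), $2^M\ge3$, so $M\ge2$. For $U=\infty$ and $M=2$ the remainder is a single eigenvalue. Its weight is nonzero, so by (b) the representation cannot be stationary.

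For finite $U$ we use the spectrum of a quadratic operator. After a constant is subtracted, its eigenvalues are $\sum_{j=1}^M\pm\xi_j$ with complex $\xi_j$, and the product of the signs fixes the parity. (This holds for generic $K$ by a complex Bogoliubov transformation, and for all $K$ by continuity.) For $M\ge2$ the eigenvalues in each parity sector therefore add up to zero. For $M=3$ the spectra of the two sectors are moreover negatives of each other.

Measured from $\varepsilon$, the odd atomic levels are $0,0$. The even ones are $p=-\varepsilon$ and $q=\varepsilon+U$, with $p+q=U$. If $M=2$, one copy fills the whole spectrum, and the two sector sums differ by $U$. So $U=0$ is necessary.

Finally let $M=3$, $U\ne0$ and $p\ne q$, and suppose the representation is stationary. Choose a copy, with shift $\kappa$, and let $\mathcal S$ be the spectrum of the sector that contains $\kappa+p$ and $\kappa+q$. The other sector contains $\kappa$ twice, so $\mathcal S$ contains $-\kappa$ twice. The four elements of $\mathcal S$ add up to zero, and $m$ is 1 or 2.

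- Let $m=1$. If neither $\kappa+p$ nor $\kappa+q$ equals $-\kappa$, then $\mathcal S=\{\kappa+p,\kappa+q,-\kappa,-\kappa\}$ has sum $U\ne0$. So exactly one of them equals $-\kappa$, and $\kappa$ is real. Then three elements of $\mathcal S$ are real, and hence so is the fourth. All Boltzmann weights are positive, which contradicts (b).
- Let $m=2$, with second shift $\kappa'$. If the levels $\kappa'+p$ and $\kappa'+q$ lie in $\mathcal S$, the two sector sums differ by $2U\ne0$. Otherwise $\mathcal S=\{\kappa+p,\kappa+q,\kappa',\kappa'\}$. Since $p\ne q$, the value $-\kappa$ can occur twice only if $\kappa'=-\kappa$, and the sum is again $U\ne0$.

Both cases are impossible, which completes the proof of Result 3.

In conclusion, the excluded-volume problem of the $U\to\infty$ Anderson lattice is removed exactly by two anomalous local lines, with no auxiliary particles. Among interacting Hubbard atoms, only the one with $U=\infty$ admits a Wick theorem in two modes. Frequency conservation on every line costs one more mode, and generic finite $U$ costs a further one. These statements are identities between power series, which converge near $V=0$ on every finite lattice. We have not addressed convergence in the thermodynamic limit at low temperature, or the accuracy of particular resummations. The skeleton approximations of [2], so far confined to an impurity or an effective site, can now be given counterparts on the lattice itself.

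**References**

[1] J. Brinckmann, arXiv:cond-mat/9409113 (1994).

[2] J. Brinckmann, arXiv:cond-mat/9608052 (1996).

[3] B. S. Shastry, arXiv:1312.1892 (2013).

[4] S. E. Barnes, J. Phys. F **6**, 1375 (1976); P. Coleman, Phys. Rev. B **29**, 3035 (1984).

[5] W. Metzner, Phys. Rev. B **43**, 8549 (1991); E. Khatami, E. Perepelitsky, M. Rigol and B. S. Shastry, Phys. Rev. E **89**, 063301 (2014).

[6] J. Carlström, arXiv:1909.00816 (2019); P. A. Nosov, E. Khalaf and P. Ledwith, arXiv:2605.20171 (2026).

[7] V. N. Popov and S. A. Fedotov, Sov. Phys. JETP **67**, 535 (1988).

[8] C. Gros and M. D. Johnson, Physica B **165–166**, 985 (1990); see also the review by M. N. Kiselev, Int. J. Mod. Phys. B **20**, 381 (2006).

[9] N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **84**, 073102 (2011).

[10] J. Carlström, arXiv:1607.06293 (2016).

[11] L. G. Valiant, SIAM J. Comput. **31**, 1229 (2002).

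[12] J. W. Negele and H. Orland, *Quantum Many-Particle Systems* (Addison-Wesley, 1988).

[13] S. Östlund and M. Granath, Phys. Rev. Lett. **96**, 066404 (2006).
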